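\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Exact upper tail asymptotics of KPZ models\\ with Brownian initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

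\begin{document}
\maketitle

\begin{abstract}
We determine the right tail of the limit law $F^{(\sigma)}$ of KPZ growth started from a Brownian profile of amplitude $\sigma$. For every $\sigma>0$ it equals $(1+\sigma^2)\int_{\kappa s}^\infty\Ai(x)\,\dd x$ with $\kappa^3=4/(1+3\sigma^4)$, up to an exponentially small relative error. This proves the prefactor $s^{-3/4}$ predicted by Ferrari and Vet\H o, and gives its constant and all power corrections. We also find the exact asymptotics of the error, which has a transition at $\sigma^2=1/2$, and a tail formula which is uniform in $\sigma\in[0,\infty)$.
\end{abstract}

\sloppy

\section{Introduction}
In the Kardar--Parisi--Zhang (KPZ) class of one-dimensional growth models, the law of the height at large times depends on the initial profile. If the rescaled profile converges to $h$, the limit is the law of $\sup_t\{h(t)+\A_2(t)-t^2\}$, where $\A_2$ is the Airy$_2$ process of Pr\"ahofer and Spohn~\cite{PS02}. This was proved for last passage percolation by Johansson~\cite{Jo03} in the flat case and by Corwin, Liu and Wang~\cite{CLW16} for general profiles. Spatially homogeneous random initial conditions led Chhita, Ferrari and Spohn~\cite{CFS18} to the family
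\begin{equation}\label{defF}
F^{(\sigma)}(s)=\P\Big(\sup_{t\in\R}\big\{\sqrt2\sigma B(t)+\A_2(t)-t^2\big\}\le s\Big),\qquad\sigma\ge0,
\end{equation}
with a standard two-sided Brownian motion $B$ independent of $\A_2$. Closed formulas are available for two members: $F^{(0)}(s)=F_{\rm GOE}(2^{2/3}s)$, see~\cite{Jo03,CQR13}, and $F^{(1)}$ is the Baik--Rains distribution~\cite{BR00}.

For the other values of $\sigma$, the exponential rate of the right tail was predicted by Meerson and Schmidt~\cite{MS17}. Ferrari and Vet\H o~\cite{FV21} proved it by showing that, for large $s$,
\begin{equation}\label{FV}
C_1s^{-3/4}\le\big(1-F^{(\sigma)}(s)\big)\,e^{\frac43\frac{s^{3/2}}{\sqrt{1+3\sigma^4}}}\le C_2s^{3/4}\ln s.
\end{equation}
On the basis of the two solvable cases, they suggested that the lower bound has the true order. Upper tails have also been studied for the KPZ equation and line ensembles with general initial data~\cite{CG20,GH22} and for the directed landscape~\cite{DDV24}, but these results concern the exponential scale. To our knowledge, \eqref{FV} has remained the best estimate for $\sigma\notin\{0,1\}$.

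Here we replace \eqref{FV} by a closed expression with an exponentially small relative error, and we determine the error to leading order, see Theorem~\ref{thm:fixed}. Theorem~\ref{thm:uniform} gives the leading term when $\sigma$ is allowed to depend on $s$ in an arbitrary way.

The bounds \eqref{FV} come from maximizing the Brownian motion separately from the Airy$_2$ process. Near the maximizer the two fluctuate on the same scale, so they have to be treated together to get the constant. We condition on $B$ and use the Fredholm determinant of Corwin, Quastel and Remenik~\cite{CQR13} on a finite interval, together with the decomposition of its kernel by hitting times from~\cite{QR19,MQR21}. There are three new ingredients. The first is a trace norm bound which needs no regularity of the profile and is sharp in the exponential scale on intervals of length of order $\sqrt s$. The second is an exact formula for the average of the trace over $B$. The third concerns the second term of the Fredholm series. Its average is a hitting problem for planar Brownian motion in a wedge, in which only the diffracted part of the classical Sommerfeld--Carslaw heat kernel~\cite{CJ59} contributes.

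After the statement of the results, Section~\ref{s:det} proves the trace norm bound. The first two terms of the Fredholm series are averaged in Sections~\ref{s:trace} and~\ref{s:wedge}. Theorem~\ref{thm:fixed} is proved in Section~\ref{s:fixed} and Theorem~\ref{thm:uniform} in Section~\ref{s:uniform}.

\paragraph{Main results}
Let
\begin{equation}\label{defD}
\kappa=\Big(\frac4{1+3\sigma^4}\Big)^{1/3},\qquad
\nu=\frac\pi{\arctan\sqrt{1+2\sigma^2}},\qquad
D_\sigma=\frac{\nu^3\cos(\pi\nu/2)}{\sin^3(\pi\nu/2)}\quad(\sigma>0).
\end{equation}
For $\sigma>0$ we have $\nu\in(2,4)$, and $D_\sigma$ has the sign of $\sigma-1$.

\begin{theorem}\label{thm:fixed}
Fix $\sigma>0$ and write
\begin{equation}\label{main}
1-F^{(\sigma)}(s)=(1+\sigma^2)\int_{\kappa s}^\infty\dd x\,\Ai(x)-\mathcal R_\sigma(s).
\end{equation}
Then, as $s\to\infty$,
\begin{equation}\label{remainder}
\mathcal R_\sigma(s)\sim\begin{cases}
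\dfrac1{8\pi\sigma^2(1-\sigma^2)}\,s^{-3/2}e^{-\frac43s^{3/2}}&\text{if }\sigma^2\le\frac12,\\[3ex]
\dfrac{D_\sigma(1+12\sigma^4)^{19/4}}{2^{11}\pi^{3/2}\sqrt{1+2\sigma^2}}\,s^{-21/4}e^{-\frac83\frac{s^{3/2}}{\sqrt{1+12\sigma^4}}}&\text{if }\sigma^2>\frac12,\ \sigma\ne1,\\[3ex]
\dfrac1{8\pi}\,e^{-\frac43s^{3/2}}&\text{if }\sigma=1.
\end{cases}
\end{equation}
\end{theorem}

The case $\sigma=1$ is a consequence of the formula of~\cite{BR00} and is included for completeness. In all cases $\mathcal R_\sigma$ is exponentially smaller than the first term in \eqref{main}. The expansion of the Airy integral is therefore the complete asymptotic expansion of the tail. It begins with
\begin{equation}\label{expansion}
1-F^{(\sigma)}(s)=\frac{(1+\sigma^2)(1+3\sigma^4)^{1/4}}{2\sqrt{2\pi}\,s^{3/4}}\,e^{-\frac43\frac{s^{3/2}}{\sqrt{1+3\sigma^4}}}
\Big(1-\frac{41\sqrt{1+3\sigma^4}}{96\,s^{3/2}}+\O(s^{-3})\Big).
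\end{equation}

This cannot hold uniformly in $\sigma$. For instance, as $\sigma\to0$ the constant tends to twice the value $1/(4\sqrt{2\pi})$ of the flat case. To state a uniform result, let $\Phi$ be the standard normal distribution function, let $\chi$ have the GUE Tracy--Widom law, and set
\begin{equation}\label{deflambda}
\lambda=2\sqrt{\frac s{1+3\sigma^4}}.
\end{equation}

\begin{theorem}\label{thm:uniform}
As $s/(1+\sigma)^{4/3}\to\infty$, uniformly in $\sigma\in[0,\infty)$,
\begin{equation}\label{uniform}
1-F^{(\sigma)}(s)\sim\frac{2(1+\sigma^2)}{\sqrt{1+3\sigma^4}}\,
\Phi\Big(\frac{\sigma^2\lambda^{3/2}}{\sqrt2}\Big)\,
\E\big(e^{\lambda\chi-\lambda^3/12}\big)\,e^{-\frac43\frac{s^{3/2}}{\sqrt{1+3\sigma^4}}}.
\end{equation}
\end{theorem}

The supremum in \eqref{defF} is of order $(1+\sigma)^{4/3}$, so this covers the whole upper tail. There are two crossovers. The factor $\Phi$ passes from $1/2$ to $1$ for $\sigma$ of order $s^{-3/8}$. For $\sigma$ of order $s^{1/4}$ the parameter $\lambda$ is of order one, and the entire Tracy--Widom law enters the constant.

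Throughout the paper $h(t)=\sqrt2\sigma B(t)$. For $J\subset\R$ we write
\[
Z_J=\sup_{t\in J}\{h(t)+\A_2(t)-t^2\},\qquad M_J=\sup_{t\in J}\{h(t)-t^2\},\qquad Z_\pm=Z_{\R_\pm}.
\]
The two scales in \eqref{remainder} are described by
\begin{gather}
N(s)=\int_s^\infty\dd x\,(x-s)\Ai(x)^2\sim\frac{\Ai(s)^2}{4s}\sim\frac{e^{-\frac43s^{3/2}}}{16\pi s^{3/2}},\label{defN}\\
L=2\sqrt{\frac s{1+12\sigma^4}},\qquad\Theta=-\frac43Ls=\frac{L^3}6+2\sigma^4L^3-2Ls.\label{defL}
\end{gather}
The positive constants $C,c$ may change from line to line. They depend on $\sigma$ only where $\sigma$ is declared fixed. We write $a\lesssim b$ for $a\le Cs^Cb$.

\section{Supremum over a finite interval}\label{s:det}
In this section we bound the kernel which describes the law of $Z_I$ given $h$, for a compact interval $I$. Until Lemma~\ref{lem:crude}, $h$ can be any deterministic continuous function.

We use the standard bounds
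\begin{equation}\label{Aibound}
|\Ai(x)|\le e^{-\frac23x_+^{3/2}},\qquad|\Ai(x)|\le\min\{1,(4\pi p)^{-1/2}\}\,e^{p^3/3-px}\qquad(x\in\R,\ p\ge0)
\end{equation}
and the identity (see Lemma~2.6 of~\cite{Ok02})
\begin{equation}\label{AiLaplace}
\int_\R\dd x\,e^{zx}\Ai(x)^2=\frac{e^{z^3/12}}{2\sqrt{\pi z}},\qquad\Re z>0.
\end{equation}
Let $b$ be a Brownian motion with transition density $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. The functions $S_t(x)=e^{2t^3/3+tx}\Ai(x+t^2)$, $t\in\R$, satisfy $g_T*S_t=S_{t+T}$. By \eqref{Aibound},
\begin{equation}\label{Sbound}
|S_t(x)|\le\min\{1,(4\pi(q+t))^{-1/2}\}\,e^{q^3/3+q^2t-qx}\qquad\text{for }q\ge-t.
\end{equation}

Let $I=[\ell,r]$ and $T=r-\ell$. We say that $b$ \emph{hits} if $b(t)\le h(t)$ for some $t\in I$. Let $P(u,v)$ be $g_T(v-u)$ times the probability that the bridge from $b(\ell)=u$ to $b(r)=v$ hits. For a base point $m\in I$, define an operator on $L^2(\R_+)$ by
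\begin{equation}\label{defK}
K_I(x,y)=e^{m(y-x)}\int_{\R^2}\dd u\,\dd v\,S_\ell(s+x-u)P(u,v)S_{-r}(s+y-v).
\end{equation}
This integral of rank one operators converges in trace norm, by \eqref{Sbound} and because $e^{qu+pv}P(u,v)$ is integrable when $p+q>0$. The traces of the powers of $K_I$ do not depend on $m$. In the variables $\xi=s+\ell^2-u$ and $\eta=s+r^2-v$ we have
\begin{multline}\label{stationary}
S_\ell(s+x-u)\,g_T(v-u)\,S_{-r}(s+y-v)\\
=e^{\ell x-ry}\Ai(\xi+x)\Ai(\eta+y)\,g_T(\xi-\eta)\,e^{T^3/12-T(\xi+\eta)/2}.
\end{multline}
It follows that $K_I$ is unchanged if $I$, $m$ and the function $h(t)-t^2$ are translated together in time.

\begin{lemma}[\cite{CQR13}]\label{lem:det}
For continuous $h$ we have $\P(Z_I\le s)=\det(1-K_I)$.
\end{lemma}
\begin{proof}
Since $\A_2$ is stationary, we may assume $\ell=-r$. For smooth $h$, Theorems~2 and~3 of~\cite{CQR13} give the probability as $\det(1-K_1K_2)_{L^2(\R)}$. Here $K_1(\xi,\eta)$ is $g_T(\xi-\eta)e^{T^3/12-T(\xi+\eta)/2}$ times the hitting probability, and $K_2(\eta,\xi)=\int_0^\infty\dd x\,e^{-Tx}\Ai(\eta+x)\Ai(\xi+x)$. By \eqref{stationary} and cyclicity this is $\det(1-K_I)$. A continuous $h$ is an increasing uniform limit of smooth functions, and the probabilities converge along such a sequence. The kernels converge in trace norm by dominated convergence, because $\{\min_I(b-h)=0\}$ is a null set when $b(\ell)$ is integrated against Lebesgue measure.
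\end{proof}

Let $e_2(K)=\frac12((\tr K)^2-\tr K^2)$. The $n$th term of the Fredholm series is bounded by $\|K\|_1^n/n!$, and $\det(1-K_I)\in[0,1]$. Treating $\|K_I\|_1\le1$ and $\|K_I\|_1>1$ separately, we get
\begin{align}
|\P(Z_I>s)-\tr K_I|&\le C\|K_I\|_1^k&&\text{for }k\in[1,2],\label{order1}\\
|\P(Z_I>s)-\tr K_I+e_2(K_I)|&\le C\|K_I\|_1^k&&\text{for }k\in[2,3].\label{order2}
\end{align}

\begin{proposition}\label{prop:norm}
Let $m\in I'\subset I=[\ell,r]$ with $I'$ a closed interval, and let $\mu\ge2+2\max\{m-\ell,r-m\}$. Then for all $s\in\R$ and all continuous $h$,
\begin{align}
\|K_I\|_1&\le C\mu^8e^{\mu^3/12-\mu s+\mu M_I},\label{norm}\\
\|K_I-K_{I'}\|_1&\le C\mu^8e^{\mu^3/12-\mu s+\mu(M_I+M_{I\setminus I'})/2}.\label{normdiff}
\end{align}
\end{proposition}
\begin{proof}
We may take $m=0$. Given $b(0)=u$, run $b$ independently in the two time directions and let $\tau_\pm=\inf\{t\ge0:b(\pm t)\le h(\pm t)\}$. Put $\varphi_{t,u}(x)=S_{-t}(s+x-u)$ and
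\[
\psi_u^+=\E_u\big(\varphi_{\tau_+,b(\tau_+)};\,\tau_+\le r\big),\qquad
\psi_u^-=\E_u\big(\varphi_{\tau_-,b(-\tau_-)};\,\tau_-\le-\ell\big).
\]
The process $\varphi_{t,b(t)}(x)$ is a martingale. As in~\cite{QR19,MQR21}, inclusion--exclusion and optional stopping give
\begin{equation}\label{split}
K_I=\int_\R\dd u\,\big(\psi_u^-\otimes\varphi_{0,u}+\varphi_{0,u}\otimes\psi_u^+-\psi_u^-\otimes\psi_u^+\big).
\end{equation}

Let $J\subset[0,r]$ be an interval of length at most $\mu^{-2}$ with right endpoint $t$, and let $\psi_u^J$ be the contribution of $\{\tau_+\in J\}$ to $\psi_u^+$. We claim that
\begin{equation}\label{piece}
\|\psi_u^J\|\,\|\varphi_{0,u}\|+\|\psi_u^J\|^2\le Ce^{\mu^3/12-\mu(s-M_J)}e^{-|u-M_J|/\mu^2}.
\end{equation}
Subtracting $M_J$ from $h$, $s$ and $u$, we may assume $M_J=0$. Then $b(\tau)\le t^2$ if $\tau=\tau_+\in J$. For $\max\{t,1\}\le p\le\mu$ and $-p\le q\le\mu$, the bound \eqref{Sbound} gives on this event
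\[
\|\varphi_{\tau,b(\tau)}\|\le e^{p^3/3-p^2\tau-ps+pb(\tau)}
\le Ce^{p^3/3-ps+(p+q)t^2+(q^2-p^2)t}\,e^{-qb(\tau)-q^2\tau}.
\]
The last factor is a stopped positive martingale, hence
\[
\|\psi_u^J\|\le C\exp\Big(\frac{(p-t)^3+(q+t)^3-q^3}3-ps-qu\Big).
\]
For the first term of \eqref{piece}, let $q_0=\mu/2-t\ge1$, choose $p=\mu/2+t$ and $q=q_0+\mu^{-2}\sgn u$, and use $\|\varphi_{0,u}\|\le e^{q_0^3/3-q_0(s-u)}$. For the second, choose $p=\mu/2$ and $q=\mu^{-2}\sgn u$, and use $(p-t)^3+t^3\le p^3$. This proves \eqref{piece}, and the same holds on the negative side.

Now cut $I$ into $\O(\mu^3)$ such intervals, each inside or outside $I'$, and expand \eqref{split}. Each of the $\O(\mu^6)$ terms is bounded by \eqref{piece}, and the integral over $u$ gives a factor $\O(\mu^2)$. This proves \eqref{norm}. The operator $K_I-K_{I'}$ consists of the terms with at least one interval outside $I'$, which proves \eqref{normdiff}.
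\end{proof}

From now on $h=\sqrt2\sigma B$. We need two rough facts about $\A_2$. Let $\chi_\delta=\sup_{[0,\delta]}\A_2$. Since $\chi_\delta\le\delta^2+\sup_t(\A_2(t)-t^2)$ and $1-F^{(0)}(x)\le Ce^{-\frac43x_+^{3/2}}$, we have, as in Lemma~2.1 of~\cite{FV21},
\begin{equation}\label{chidelta}
\E e^{z\chi_\delta}\le C(1+z)^Ce^{z^3/12+z\delta^2},\qquad z\ge0.
\end{equation}
By Corollary~1.3 of~\cite{Da24}, the law of $\A_2(t)-t^2-\A_2(0)$ on $[0,1]$ has a bounded density with respect to that of $b$ started at $0$. Hence
\begin{equation}\label{modulus}
\P\Big(\sup_{t\in[0,\delta]}|\A_2(t)-\A_2(0)|>x\Big)\le Ce^{-cx^2/\delta},\qquad\delta\le1,\ x>0.
\end{equation}

\begin{lemma}\label{lem:crude}
Let $z\ge1$ and let $J\subset\R_+$ be a union of at most two intervals. Then
\[
\E e^{zM_J}+e^{zs-z^3/12}\,\P(Z_J>s)\le C(z+\sigma)^C\exp\Big(\frac{\sigma^4z^3}4-z\dist\Big(\frac{\sigma^2z}2,J\Big)^2\Big).
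\]
\end{lemma}
\begin{proof}
Cover $J$ by consecutive intervals $[t,t+\delta]$ with $t\in\bar J$ and $\delta=z^{-2}(1+\sigma)^{-2}$. For each of them
\[
\E e^{zM_{[t,t+\delta]}}\le Ce^{\sigma^2z^2t-zt^2}=Ce^{\sigma^4z^3/4-z(t-\sigma^2z/2)^2}.
\]
Summing gives the first bound. The second follows in the same way from Markov's inequality, the independence of $h$ and $\A_2$, and \eqref{chidelta}.
\end{proof}

\section{Average of the trace}\label{s:trace}
This section identifies the main term in \eqref{main}. We write $a(t)=s+t^2-h(t)$ for the level which $\A_2(t)$ has to exceed.

\begin{proposition}\label{prop:trace}
Let $I=[\ell,r]\subset\R_+$ have length $T\in[1,2L]$. Then
\begin{equation}\label{trace}
\E\tr K_I=(1+\sigma^2)\int_I\dd t\,\E\Ai(a(t))^2+\E N(a(\ell))+\E N(a(r))-\gamma_I,
\end{equation}
where $|\gamma_I|\le Ce^{\Theta+L^3/2-L^2T}$.
\end{proposition}
\begin{proof}
For a functional $U$ of the independent paths $b$ and $h$, let
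\[
\langle U\rangle_x=\int_\R\dd u\,S_\ell(x-u)\,\E\big(U\,S_{-r}(x-b(r))\,\big|\,b(\ell)=u\big).
\]
Then $\E\tr K_I=\int_s^\infty\dd x\,\langle\one_{b\text{ hits}}\rangle_x$. All the integrals below converge absolutely by \eqref{Sbound} and Gaussian decay. Let $d=b-h$ and let $\mathcal Z$ be the event that $d$ has a zero in $I$. Checking the possible signs of $d(\ell)$ and $d(r)$, we see that almost everywhere
\begin{equation}\label{pathwise}
\one_{b\text{ hits}}=\frac{\sgn d(\ell)+\sgn d(r)}2\,\one_{\mathcal Z}+\one_{d(\ell)<0}+\one_{d(r)<0}-\one_{d<0\text{ on }I}.
\end{equation}
We show that these four terms give the four terms of \eqref{trace}. For the second and the third, this follows from $g_T*S_t=S_{t+T}$ and $S_t(y)S_{-t}(y)=\Ai(y+t^2)^2$.

Given the values of $b$ and $h$ at $\ell$ and $r$, the process $d$ is a Brownian bridge. If $\pi_t$ is the conditional density of $d(t)$ at $0$, then the first zero of $d$ has density $|d(\ell)|\pi_t/(t-\ell)$ and the last zero has density $|d(r)|\pi_t/(r-t)$. When $d(t)=0$ we have $d(\ell)=(u-h(t))+(h(t)-h(\ell))$. Therefore
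\begin{multline*}
\langle\sgn d(\ell)\one_{\mathcal Z}\rangle_x=\int_I\dd t\,\E\int_\R\dd u\,S_\ell(x-u)\,g_{t-\ell}(u-h(t))\\
\times\frac{(u-h(t))+(h(t)-h(\ell))}{t-\ell}\,S_{-t}(x-h(t)).
\end{multline*}
Gaussian integration by parts, in $u$ for the first summand and in $h(t)-h(\ell)$ for the second, yields
\[
\langle\sgn d(\ell)\one_{\mathcal Z}\rangle_x=-2\int_I\dd t\,\E\big[S_t'S_{-t}+\sigma^2(S_tS_{-t})'\big](x-h(t)).
\]
In the same computation for the last zero, the increment $h(r)-h(t)$ is centered and independent of $h(t)$, so that
\[
\langle\sgn d(r)\one_{\mathcal Z}\rangle_x=-2\int_I\dd t\,\E\big[S_tS_{-t}'\big](x-h(t)).
\]
Half of the sum is $-(1+\sigma^2)\,\partial_x\int_I\dd t\,\E\Ai(x+t^2-h(t))^2$. Integration over $x>s$ gives the first term of \eqref{trace}.

The last term of \eqref{pathwise} defines $\gamma_I$. It vanishes unless $\xi>a(\ell)$ and $\eta>a(r)$. By \eqref{stationary} and \eqref{Aibound} with $p=L-T/2$,
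\[
|\gamma_I|\le Ce^{T^3/12+2p^3/3}\,\E e^{-L(a(\ell)+a(r))}.
\]
Here $T^3/12+2p^3/3=\frac23L^3-L^2T+\frac12LT^2$. With $\bar t=(\ell+r)/2$, the logarithm of the expectation is
\[
-2Ls+\sigma^2L^2(4\bar t-T)-2L\bar t^{\,2}-\tfrac12LT^2\le-2Ls+2\sigma^4L^3-\tfrac12LT^2.
\]
In view of \eqref{defL}, this proves the bound on $\gamma_I$.
\end{proof}

Next we evaluate the integral in \eqref{trace} over the half-line. Let
\[
Q(s)=\int_0^\infty\dd t\,\E\Ai(a(t))^2,\qquad V(z)=\int_0^\infty\dd t\,e^{-\sigma^2z^2t-zt^2}.
\]

\begin{lemma}\label{lem:Q}
As $s\to\infty$, uniformly in $0\le\sigma\le s$,
\[
Q(s)=\frac12\int_{\kappa s}^\infty\dd x\,\Ai(x)-(1+o(1))\,V(2\sqrt s)\Ai(s)^2.
\]
\end{lemma}
\begin{proof}
For $\Re z>0$ we have the Gaussian integral
\begin{equation}\label{Gauss}
\int_0^\infty\dd t\,e^{\sigma^2z^2t-zt^2}=\sqrt{\pi/z}\,e^{\sigma^4z^3/4}-V(z).
\end{equation}
Together with \eqref{AiLaplace} it gives
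\[
\int_\R\dd s\,e^{zs}Q(s)=\frac{e^{z^3/(3\kappa^3)}}{2z}-\frac{e^{z^3/12}}{2\sqrt{\pi z}}V(z).
\]
The first term is the transform of $\frac12\int_{\kappa s}^\infty\Ai$. We invert the second on the line $z=z_0+\I y$ with $z_0=2\sqrt s$. On this line $V$ is bounded. This is clear if $\Re z^2\ge0$, and otherwise it follows from \eqref{Gauss} because then $\Re z^3<0$. Moreover,
\[
\frac1{2\pi}\int_\R\dd y\,\frac{e^{z^3/12-zs}}{2\sqrt{\pi z}}=\Ai(s)^2,\qquad
\Big|\frac{e^{z^3/12-zs}}{2\sqrt{\pi z}}\Big|\le C\Ai(s)^2\sqrt{z_0}\,e^{-z_0y^2/4}.
\]
Since $V(z_0)\ge cs^{-3}$, the range $|y|>1$ is negligible. For $|y|\le1$, put $f(t)=\sigma^2z_0^2t+z_0t^2$. The exponent in $V(z)$ is $-f(t)(1+\O(1/z_0))$, and $f(t)/2\ge f(t/2)$. Hence $|V(z)-V(z_0)|\le Cz_0^{-1}\int_0^\infty\dd t\,e^{-f(t)/2}\le CV(z_0)/z_0$, which finishes the proof.
\end{proof}

\section{The second term and Brownian motion in a wedge}\label{s:wedge}
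In this section $\sigma>0$ is fixed, and we prove the following.

\begin{proposition}\label{prop:second}
Let $I'$ be the interval with midpoint $m=\sigma^2L$ and length $T=\min\{\sigma^2,\frac12\}L$. As $s\to\infty$,
\begin{equation}\label{second}
\E\,e_2(K_{I'})=\frac{D_\sigma+o(1)}{(2\pi)^{3/2}\sqrt{(1+2\sigma^2)(1+12\sigma^4)}}\,L^{-21/2}e^\Theta.
\end{equation}
\end{proposition}

The term $e_2$ involves two independent copies $b_1,b_2$ of $b$ which both hit. The process
\[
\Big(\frac{(b_1+b_2)/2-h}{\sqrt{1+2\sigma^2}},\ \frac{b_1-b_2}2\Big)
\]
is a standard planar Brownian motion. The conditions $b_1>h$ and $b_2>h$ define two half-planes. In polar coordinates their intersection is the wedge $|\phi|<\theta$, where $\theta=\pi/\nu\in(\pi/4,\pi/2)$. Let $\Pi(\bz,\bz')$ be the probability that the planar bridge of duration $T$ from $\bz=(X,Y)$ to $\bz'=(X',Y')$ visits the complement of each of the two half-planes. With $\bar\bz'=(X',-Y')$, put
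\[
W=g_{T/2}(Y'-Y)\,\Pi(\bz,\bz')-g_{T/2}(Y'+Y)\,\Pi(\bz,\bar\bz').
\]

\begin{lemma}\label{lem:wedge}
Let $(R,\phi)$ and $(R',\phi')$ be the polar coordinates of $\bz$ and $\bz'$. There is $\phi_0>0$ such that for $|\phi|,|\phi'|\le\phi_0$,
\begin{equation}\label{W}
W=\frac{\phi\phi'}{2\pi\sqrt{RR'}}\,D\Big(\frac{RR'}T,\phi,\phi'\Big)\exp\Big(-\frac{(R+R')^2-(X-X')^2}{2T}\Big).
\end{equation}
The function $D(\zeta,\phi,\phi')$ is bounded, and it tends to $D_\sigma$ as $\zeta\to\infty$ and $\phi,\phi'\to0$.
\end{lemma}
\begin{proof}
As $W$ is odd in $\phi$ and in $\phi'$, we may take both positive. Let $\zeta=RR'/T$ and $\omega=(2\pi T)^{-1}e^{-(R^2+R'^2)/(2T)}$. By inclusion--exclusion and reflection in each of the two lines, the free heat kernel times $\Pi$ equals the kernel killed outside the wedge $|\phi|<\theta$ minus
\[
\omega\big(e^{\zeta\cos(\phi-\phi')}-e^{\zeta\cos(\phi+\phi'-2\theta)}-e^{\zeta\cos(\phi+\phi'+2\theta)}\big).
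\]
Antisymmetrizing in $\phi'$ gives
\begin{equation}\label{images}
g_{T/2}(X'-X)\,W=p^\theta-\omega\sum_{j=-1}^1\big(e^{\zeta\cos(\phi-\phi'+2j\theta)}-e^{\zeta\cos(\phi+\phi'+2j\theta)}\big),
\end{equation}
where $p^\theta$ is the Dirichlet heat kernel of the wedge $0<\phi<\theta$. It is given by (see~\cite{CJ59} or Lemma~1 of~\cite{BS97})
\[
p^\theta=4\nu\omega\sum_{k\ge1}I_{k\nu}(\zeta)\sin(k\nu\phi)\sin(k\nu\phi').
\]
We insert (9.6.20) of~\cite{AS84},
\[
I_{k\nu}(\zeta)=\frac1{2\pi}\int_{-\pi}^\pi\dd\beta\,e^{\zeta\cos\beta}\cos(k\nu\beta)-\frac{\sin(k\nu\pi)}\pi\int_0^\infty\dd\beta\,e^{-\zeta\cosh\beta-k\nu\beta},
\]
and sum the two parts separately in the Abel sense. By Poisson summation, the first part gives the image terms of \eqref{images} for all $j\in\mathbb Z$ with $|\phi\mp\phi'+2j\theta|<\pi$. Since $2\theta<\pi<4\theta$, for small angles these are exactly $j=-1,0,1$. Thus only the second part remains:
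\begin{gather*}
g_{T/2}(X'-X)\,W=-\frac{4\nu\omega}\pi\int_0^\infty\dd\beta\,e^{-\zeta\cosh\beta}\,\Sigma,\\
\Sigma=\sum_{k\ge1}e^{-k\nu\beta}\sin(k\nu\pi)\sin(k\nu\phi)\sin(k\nu\phi').
\end{gather*}
The sum $\Sigma$ is a linear combination of the four series
\[
\sum_{k\ge1}e^{-k\nu\beta}\sin(kx)=\frac{\sin x}{2(\cosh(\nu\beta)-\cos x)},\qquad x=\nu(\pi\pm\phi\pm\phi').
\]
As $\nu\pi\in(2\pi,4\pi)$, for small angles $\Sigma$ is smooth with bounded derivatives on $\beta\ge0$. It is odd in $\phi$ and in $\phi'$. So $\Sigma/(\phi\phi')$ is bounded and continuous, and its value at $\beta=\phi=\phi'=0$ is
\[
-\frac{\nu^2}2\,\frac{\dd^2}{\dd x^2}\cot\frac x2\,\Big|_{x=\nu\pi}=-\frac{D_\sigma}{4\nu}.
\]
Finally, the measure $\sqrt{2\zeta/\pi}\,e^{-\zeta(\cosh\beta-1)}\dd\beta$ on $\R_+$ has mass at most one and converges to the unit mass at $0$ as $\zeta\to\infty$. This gives \eqref{W}.
\end{proof}

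\begin{proof}[Proof of Proposition~\ref{prop:second}]
Write $I'=[\ell,r]$ and note that $\ell>0$. By \eqref{defK},
\begin{equation}\label{e2}
e_2(K_{I'})=\frac12\int_{\R^4}\det[G(u_i,v_j)]_{i,j=1}^2\prod_{i=1}^2P(u_i,v_i)\,\dd u_i\,\dd v_i,
\end{equation}
where, in the variables of \eqref{stationary},
\[
G(u,v)=e^{\ell\xi-r\eta+(r^3-\ell^3)/3}\int_0^\infty\dd x\,e^{-Tx}\Ai(\xi+x)\Ai(\eta+x).
\]
Set $y=h(\ell)$, $y'=h(r)$, $u_{1,2}=u\pm Y$, $v_{1,2}=v\pm Y'$, $X=(u-y)/\sqrt{1+2\sigma^2}$ and $X'=(v-y')/\sqrt{1+2\sigma^2}$. The determinant is odd in $Y'$, hence
\begin{equation}\label{six}
\E\,e_2(K_{I'})=\frac12\int_{\R^6}g_{\sigma^2\ell}(y)\,g_{\sigma^2T}(y'-y)\,g_{T/2}(v-u)\,W\det[G(u_i,v_j)],
\end{equation}
the integration being over $u,v,y,y',Y,Y'$. We apply Laplace's method. All times are fixed multiples of $L$, positions are measured in units of $L^2$, and the exponents are then proportional to $L^3$.

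\emph{The critical point.} Let $\alpha=(L-T)/2$, $p=L/2+m$ and $q=L/2-m$. Consider the point with $Y=Y'=0$ and
\[
u_*=4m^2+qT,\qquad v_*=4m^2+pT,\qquad y_*=4m\ell,\qquad y_*'=4m^2.
\]
Since $s=L^2/4+3m^2$, at this point $\xi_i=\eta_i=\alpha^2$ and $X=X'=X_*=\frac12\sqrt{1+2\sigma^2}\,LT$. By \eqref{W} and the asymptotics of $\Ai$, the exponent of the integrand near it is
\begin{multline*}
\mathcal E=\sum_{i=1}^2\Big(\ell\xi_i-r\eta_i+\frac{r^3-\ell^3}3-\frac23\xi_i^{3/2}-\frac23\eta_i^{3/2}\Big)\\
-\frac{y^2}{4\sigma^2\ell}-\frac{(y'-y)^2}{4\sigma^2T}-\frac{(v-u)^2}{2T}-\frac{(R+R')^2-(X-X')^2}{2T}.
\end{multline*}
Substitution gives $\mathcal E=\Theta$ at the point. The derivatives in $u,v,y,y'$ are $2q+2m-L$, $2p-2m-L$, $-2L+L+L$ and $-L+L$, and they all vanish. Put $\varsigma^2=\alpha T/L$ and $k=(\frac12+\sigma^2)T$, and mark deviations from the point by tildes. The quadratic part of $-\mathcal E$ is
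\begin{equation}\label{Hessian}
\frac{Y^2+Y'^2}{2\varsigma^2}+\mathcal Q+\frac{(\tilde u-\tilde y)(\tilde v-\tilde y')}k,
\end{equation}
where
\[
\mathcal Q=\frac{\tilde u^2+\tilde v^2}{2\alpha}+\frac{(\tilde v-\tilde u)^2}{2T}+\frac{\tilde y^2}{4\sigma^2\ell}+\frac{(\tilde y'-\tilde y)^2}{4\sigma^2T}.
\]
Under the Gaussian law proportional to $e^{-\mathcal Q}$, the pair $(\tilde u-\tilde y,\tilde v-\tilde y')$ has covariances
\[
c_{11}=\tfrac{\alpha+\varsigma^2}2+2\sigma^2\ell,\qquad c_{22}=\tfrac{\alpha+\varsigma^2}2+2\sigma^2r,\qquad c_{12}=\tfrac{\alpha-\varsigma^2}2+2\sigma^2\ell.
\]
So the last term of \eqref{Hessian} multiplies the determinant of $\mathcal Q$ by
\begin{equation}\label{detratio}
\frac{(k+c_{12})^2-c_{11}c_{22}}{k^2}=\frac{1+12\sigma^4}{(1+2\sigma^2)^2}>0.
\end{equation}
That term has only one negative direction. Hence \eqref{Hessian} is positive definite.

\emph{Localization of $u_i$ and $v_i$.} We have $-\frac23\xi_+^{3/2}\le\alpha^3/3-\alpha\xi$, with equality only at $\xi=\alpha^2$. By \eqref{Aibound} and $(p^3+q^3)/3-Ls=\Theta/2$, this gives
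\begin{equation}\label{Gbound}
|G(u,v)|\le e^{\Theta/2}\,e^{qu+q^2\ell+pv-p^2r}.
\end{equation}
For fixed $\delta>0$, concavity gives an extra factor $e^{-c(\delta)L^3}$ if $|u-u_*|$ or $|v-v_*|$ exceeds $\delta L^2$. Let $H=\sup_{t\in I'}(h(t)-2mt)$ and $w=u-2m\ell-H$. The weight $e^{p(v-u)-p^2T}$ gives $b$ the drift $2p$. Then $b(t)-2mt$ has drift $L$, and it has to fall by $w$ within time $T$ for $b$ to hit. Therefore
\[
\int_{\R^2}\dd u\,\dd v\,e^{qu+q^2\ell+pv-p^2r}P(u,v)\le e^{LH}\int_\R\dd w\,e^{Lw}\min\{e^{-Lw_+},e^{-w_+^2/(4T)}\}\le CL^2e^{LH}.
\]
Since $\E e^{2L(h(t)-2mt)}=1$, cutting $I'$ into pieces of length $L^{-2}$ shows that $\E e^{2LH}\le CL^3$. By \eqref{e2}, the complement of the set $\mathcal U_\delta$ on which all $|u_i-u_*|$ and $|v_i-v_*|$ are at most $\delta L^2$ contributes $\O(e^{\Theta-cL^3})$ to \eqref{six}.

\emph{Localization of $y$ and $y'$.} On $\mathcal U_\delta$ we have $|Y|,|Y'|\le\delta L^2$. With $X_0=\delta L^2/\tan\phi_0$ it follows that
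\[
|W|\le C\exp\big(-2(X-X_0)_+(X'-X_0)_+/T\big).
\]
Indeed, this is trivial unless $X,X'>X_0$, in which case \eqref{W} applies. Let
\[
\Psi(y,y')=\frac{y^2}{4\sigma^2\ell}+\frac{(y'-y)^2}{4\sigma^2T}+\frac{(u_*-y)_+(v_*-y')_+}k.
\]
By \eqref{Gbound}, the absolute value of the integrand of \eqref{six} on $\mathcal U_\delta$ is at most
\[
C\exp\big(\Theta+\Psi(y_*,y_*')-\Psi(y,y')+C\delta L(L^2+|y|+|y'|)\big).
\]
On the quadrant $\{y\le u_*,\,y'\le v_*\}$, the function $\Psi$ is a strictly convex quadratic, by \eqref{Hessian}, with the interior critical point $(y_*,y_*')$. The origin belongs to this quadrant, and outside the quadrant $\Psi$ decreases along segments directed to the origin. So $(y_*,y_*')$ is the unique global minimizer, and $\Psi$ grows quadratically. Given $\delta'>0$, we can thus choose $\delta\le\delta'$ so small that the part of $\mathcal U_\delta$ with $|y-y_*|+|y'-y_*'|>\delta'L^2$ contributes $\O(e^{\Theta-cL^3})$. We take $\delta'$ so small that $\Theta-\mathcal E$ is at least half of \eqref{Hessian} on the remaining set.

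\emph{The local contribution.} Let $\hat\xi=\xi/L^2$ and $\hat\eta=\eta/L^2$. By the asymptotics of $\Ai$,
\[
L\int_0^\infty\dd x\,e^{-Tx}\frac{\Ai(\xi+x)\Ai(\eta+x)}{\Ai(\xi)\Ai(\eta)}\longrightarrow\frac1{T/L+\hat\xi^{1/2}+\hat\eta^{1/2}}
\]
uniformly for $\hat\xi,\hat\eta$ in a complex neighborhood of $\alpha^2/L^2$. By analyticity, the $2\times2$ determinant of the left-hand side divided by $(\hat\xi_1-\hat\xi_2)(\hat\eta_1-\hat\eta_2)=4YY'/L^4$ also converges locally uniformly. By Cauchy's determinant formula, its limit at the critical point is $L^2/(4\alpha^2)$. Combined with \eqref{W}, this shows that the integrand of \eqref{six} is
\[
\frac1{4\pi\sigma^2\sqrt{\ell T}}\cdot\frac1{\sqrt{2\pi T}}\cdot\frac{YY'}{2\pi X_*^3}\cdot\frac{YY'}{16\pi^2\alpha^4L^4}\,e^{\mathcal E}
\]
times a bounded factor, which tends to $D_\sigma$ at distance $o(L^2)$ from the critical point. By dominated convergence we may replace $\Theta-\mathcal E$ by \eqref{Hessian}. The integral over $Y,Y'$ gives $2\pi\varsigma^6$. The integral of $e^{-\mathcal Q}$ is $2\pi\varsigma\sqrt\alpha\cdot4\pi\sigma^2\sqrt{\ell T}$. Taking \eqref{detratio} into account,
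\[
\E\,e_2(K_{I'})=\frac{D_\sigma+o(1)}2\cdot\frac{2\pi\varsigma^6\cdot2\pi\varsigma\sqrt\alpha}{\sqrt{2\pi T}\cdot2\pi X_*^3\cdot16\pi^2\alpha^4L^4}\cdot\frac{1+2\sigma^2}{\sqrt{1+12\sigma^4}}\,e^\Theta.
\]
After inserting $\varsigma$ and $X_*$, the parameters $\alpha$ and $T$ cancel, and we obtain \eqref{second}.
\end{proof}

\section{Tail asymptotics for a fixed amplitude}\label{s:fixed}
We now prove Theorem~\ref{thm:fixed}. By symmetry,
\begin{equation}\label{twosides}
1-F^{(\sigma)}(s)=2\P(Z_+>s)-\P(Z_+>s,\,Z_->s),
\end{equation}
and Propositions~\ref{prop:half} and~\ref{prop:both} deal with the two terms. With Section~\ref{s:uniform} in mind, we work in the regime
\begin{equation}\label{regime}
s\to\infty,\qquad0\le\sigma\le\lambda^{10},
\end{equation}
which contains the case of fixed $\sigma$. In this regime $s\le C\lambda^{42}$, so $\lambda\to\infty$ and $\sigma^4\le s$ for large $s$. Note also that $\lambda/2\le L\le\lambda$.

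\paragraph{One half-line.} We use a single interval around $\sigma^2L$. It has to be long enough for its complement to be negligible, and short enough for Proposition~\ref{prop:norm} to be accurate. A length slightly larger than $L$ achieves both.

\begin{proposition}\label{prop:half}
Write $\P(Z_+>s)=(1+\sigma^2)Q(s)+N(s)-\Delta$. Then $|\Delta|\lesssim e^{\Theta+L^3/48}$ uniformly in the regime \eqref{regime}. If $\sigma>0$ is fixed, then $\Delta=\E\,e_2(K_{I'})+\O(e^{\Theta-cL^3})$ with $I'$ as in Proposition~\ref{prop:second}.
\end{proposition}
\begin{proof}
Fix $\varepsilon\in(0,\frac12]$ and let $m=\sigma^2L$ and $I=\{t\ge0:|t-m|\le(1+\varepsilon)L/2\}$. Lemma~\ref{lem:crude} with $z=2L$ gives
\[
\P(Z_{\R_+\setminus I}>s)\lesssim e^{\Theta+L^3/2-(1+\varepsilon)^2L^3/2}\le e^{\Theta-\varepsilon L^3}.
\]
By \eqref{Aibound} with $p=L$, both $\E\Ai(a(t))^2$ and $\E N(a(t))$ are at most $e^{\Theta+L^3/2-2L(t-m)^2}$ for $t\ge0$. Up to errors of the same size as above, we can therefore extend the integral in \eqref{trace} to $\R_+$ and drop $\E N(a(r))$. We can also replace $\E N(a(\ell))$ by $N(s)$: the two are equal if $\ell=0$, and otherwise both are at most $e^{\Theta-\varepsilon L^3}$. The length of $I$ is at least $(1+\varepsilon)L/2$, so $|\gamma_I|\le Ce^{\Theta-\varepsilon L^3/2}$. Altogether,
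\begin{equation}\label{Delta}
\big|\Delta-\big(\E\tr K_I-\P(Z_I>s)\big)\big|\lesssim e^{\Theta-\varepsilon L^3/2}.
\end{equation}

For large $s$, Proposition~\ref{prop:norm} applies with $\mu=(1+2\varepsilon)L$. With Lemma~\ref{lem:crude} it gives, for $k\in[1,3]$,
\[
\E\|K_I\|_1^k\lesssim e^{\Xi(k,\mu)},\qquad\Xi(k,\mu)=\frac{k\mu^3}{12}+\frac{\sigma^4k^3\mu^3}4-k\mu s.
\]
For $k=2L/\mu$ we have $\Xi=\Theta+L(\mu^2-L^2)/6\le\Theta+\varepsilon L^3$. The first claim follows from \eqref{order1} and \eqref{Delta} with $\varepsilon=1/48$.

Now fix $\sigma>0$. The ratio $\Xi/L^3$ is a polynomial in $k$ and $\varepsilon$, and
\[
\Xi(2,L)=\Theta,\qquad\partial_k\Xi(2,L)=-L^3/6.
\]
So there is $k\in(2,3)$ such that $\Xi(k,\mu)\le\Theta-cL^3$ for all small $\varepsilon$. By \eqref{order2} and \eqref{Delta}, $\Delta=\E\,e_2(K_I)+\O(e^{\Theta-cL^3})$. To pass from $I$ to $I'$, we use $|e_2(K)-e_2(K')|\le(\|K\|_1+\|K'\|_1)\|K-K'\|_1$. Proposition~\ref{prop:norm}, H\"older's inequality and Lemma~\ref{lem:crude} give
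\begin{align*}
\E|e_2(K_I)-e_2(K_{I'})|&\lesssim e^{\mu^3/6-2\mu s}\big(\E e^{2\mu M_I}\big)^{3/4}\big(\E e^{2\mu M_{I\setminus I'}}\big)^{1/4}\\
&\lesssim\exp\Big(\Xi(2,\mu)-\frac\mu2\dist(\sigma^2\mu,I\setminus I')^2\Big).
\end{align*}
As $\varepsilon\to0$ the distance tends to half the length of $I'$. Hence the exponent is at most $\Theta-cL^3$ for small $\varepsilon$.
\end{proof}

\paragraph{Both half-lines.} For small $\sigma$, the level $s$ is exceeded on both sides mainly through a single peak of $\A_2$ near the origin.

\begin{proposition}\label{prop:both}
In the regime \eqref{regime},
\begin{equation}\label{bothbound}
\P(Z_+>s,\,Z_->s)\lesssim\exp\big(\Theta-L^3\min\{2\sigma^4-\tfrac12,\tfrac32\sigma^4\}\big).
\end{equation}
Uniformly in $\sigma^2\le1/2$, we have $\P(Z_+>s,\,Z_->s)\sim2N(s)/(1-\sigma^2)$.
\end{proposition}
\begin{proof}
Let $t,t'>0$, $T=t+t'$, $z\ge2$ and $\beta=\min\{T,z/2\}$. The probability that $\A_2(t)>a$ and $\A_2(-t')>a'$ is at most the integral over $\xi>a$, $\eta>a'$ of the two-point correlation function of the extended Airy kernel~\cite{PS02,Jo03}. With $A(x)=\Ai(\xi+x)\Ai(\eta+x)$, this function is
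\[
\int_\xi^\infty\dd x\,\Ai(x)^2\int_\eta^\infty\dd x\,\Ai(x)^2+\int_{-\infty}^0\dd x\,e^{Tx}A(x)\int_0^\infty\dd x\,e^{-Tx}A(x).
\]
In the last two integrals we bound the exponentials by $e^{\beta x}$ and $e^{(z-\beta)x}$, and use the Cauchy--Schwarz inequality and \eqref{AiLaplace}. In the first two we use \eqref{Aibound} with $p=z/4$. Since $z^3/4\le\beta^3+(z-\beta)^3$, we get for all $a,a'\in\R$
\[
\P(\A_2(t)>a,\,\A_2(-t')>a')\le C(1+T^{-1/2})\,e^{(\beta^3+(z-\beta)^3)/12-z(a+a')/2}.
\]
We average over $h$ and use $t^2+t'^2\ge T^2/2$. For $z\le4\sqrt s$, the probability that $h(\cdot)+\A_2(\cdot)-(\cdot)^2$ exceeds $s-1/s$ at both $t$ and $-t'$ is then at most $C(1+T^{-1/2})e^{\Omega(T)-zs}$, where
\[
\Omega(T)=\begin{cases}z^3/12-(1-\sigma^2)z^2T/4&\text{if }T\le z/2,\\ z^3/48+\sigma^2z^2T/4-zT^2/4&\text{if }T\ge z/2.\end{cases}
\]
Outside an event of probability $\O(e^{-cs^2})$, this process stays below $s$ off $[-s,s]$ and oscillates by at most $1/s$ on each cell of the grid $s^{-10}\mathbb Z$ which meets $[-s,s]$. This follows from Lemma~\ref{lem:crude} with $z=1$, from \eqref{modulus}, and from the Gaussian bound for $h$. So we may take a union bound over polynomially many pairs of grid points, rounding away from the origin. Since $\sup\Omega\le\max\{z^3/12,\,z^3(1+3\sigma^4)/48\}$, the choice $z=2L$ gives \eqref{bothbound}.

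Now let $\sigma^2\le1/2$ and $z=2\sqrt s$. Then $\Omega$ is decreasing and $\Omega(1)-zs\le-\frac43s^{3/2}-s/2$. Hence, up to $o(N(s))$, our probability equals
\[
\P(Z_{[0,1]}>s,\,Z_{[-1,0]}>s)=\P(Z_{[0,1]}>s)+\P(Z_{[-1,0]}>s)-\P(Z_{[-1,1]}>s).
\]
We apply \eqref{order1} with $k=2$ to the three terms. By \eqref{norm} with $m=0$ and $\mu=2\sqrt s$, the errors are $\O(e^{-\frac83s^{3/2}+Cs})$. By \eqref{split}, the three traces combine to $\int\dd u\,\langle\psi_u^-,\psi_u^+\rangle$, where $\psi_u^\pm$ refer to $I=[-1,1]$. The two halves of $h$ are independent, so
\begin{equation}\label{cross}
\P(Z_+>s,\,Z_->s)=\int_\R\dd u\int_0^\infty\dd x\,\big(\E\psi_u^+(x)\big)^2+o(N(s)).
\end{equation}
For $u\le0$ we have $\psi_u^+(x)=\Ai(s+x-u)$, which contributes $N(s)$. For $u>0$, let $p=\sqrt s$ and give $b$ the drift $2p$. Under the new law $\widetilde\P$, with $\tau=\tau_+$,
\[
\E\psi_u^+(x)=\Ai(s)e^{p(u-x)}\,\widetilde\E_u(\varrho;\,\tau\le1),\qquad
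\varrho=\frac{S_{-\tau}(s+x-b(\tau))}{\Ai(s)\,e^{-px+pb(\tau)-p^2\tau}},
\]
and $\widetilde\P_u(\tau<\infty)=e^{-2pu/(1+\sigma^2)}$. By \eqref{Sbound}, $\varrho$ is bounded on $\{\tau\le1\}$. If $pu$ and $px$ are fixed, then Brownian scaling shows that $p^2\tau$ and $pb(\tau)$ are tight on $\{\tau<\infty\}$, so that $\varrho\to1$ in probability there. By dominated convergence, applied along any convergent sequence of values $\sigma^2\in[0,\frac12]$, the range $u>0$ contributes
\[
(1+o(1))\Ai(s)^2\int_{\R_+^2}\dd u\,\dd x\,e^{-2px-2pu\frac{1-\sigma^2}{1+\sigma^2}}\sim\frac{1+\sigma^2}{1-\sigma^2}N(s)
\]
to \eqref{cross}. The two contributions add up to $2N(s)/(1-\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For fixed $\sigma>0$ we have $V(2\sqrt s)\sim1/(4\sigma^2s)$, so $V(2\sqrt s)\Ai(s)^2\sim N(s)/\sigma^2$. By \eqref{twosides}, Proposition~\ref{prop:half} and Lemma~\ref{lem:Q},
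\[
\mathcal R_\sigma(s)=\Big(\frac2{\sigma^2}+o(1)\Big)N(s)+\P(Z_+>s,\,Z_->s)+2\,\E\,e_2(K_{I'})+\O(e^{\Theta-cL^3}).
\]
If $\sigma^2\le1/2$, then $\Theta\le-\frac43s^{3/2}$, and the last two terms are $o(N(s))$ by \eqref{second}. Proposition~\ref{prop:both} gives $\mathcal R_\sigma(s)\sim2N(s)/(\sigma^2(1-\sigma^2))$, which is the first line of \eqref{remainder}. If $\sigma^2>1/2$, then the first two terms are $\O(e^{\Theta-cL^3})$ by \eqref{defN} and \eqref{bothbound}. For $\sigma\ne1$ we have $D_\sigma\ne0$, and \eqref{second} gives the second line.

For $\sigma=1$, Definition~2 of~\cite{BR00} reads
\[
F^{(1)}(s)=\Big(1+\big(s+2u'(s)+2u(s)^2\big)\int_s^\infty u^2\Big)\exp\Big(2\int_s^\infty u\Big)F_{\rm GUE}(s),
\]
where $u$ is the solution of Painlev\'e~II with $u(s)=-\Ai(s)+\O(s^{-1/4}e^{-\frac43s^{3/2}})$. Expanding gives $\mathcal R_1(s)\sim s\int_s^\infty\Ai^2\sim e^{-\frac43s^{3/2}}/(8\pi)$.
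\end{proof}

\section{Tail asymptotics uniform in the amplitude}\label{s:uniform}
It remains to prove Theorem~\ref{thm:uniform}. The estimates above suffice unless $\sigma$ is very large. In that case we show that the lower bound of~\cite{FV21}, which evaluates $\A_2$ at the maximizer of $h(t)-t^2$, is asymptotically exact.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The hypothesis says that $\lambda s=(\kappa s)^{3/2}=\lambda^3(1+3\sigma^4)/4$ tends to infinity, and the last factor in \eqref{uniform} is $e^{-\frac23\lambda s}$. It is enough to consider sequences of pairs $(s,\sigma)$, and we may pass to subsequences.

\emph{The case $\sigma\le\lambda^{10}$.} We are in the regime \eqref{regime}. From $4L^2-\lambda^2=3L^2\lambda^2/(4s)$ and $\lambda/2\le L\le\lambda$ we get $s(2L-\lambda)\ge\lambda^3/16$, that is, $\Theta\le-\frac23\lambda s-\lambda^3/24$. By \eqref{twosides} and Propositions~\ref{prop:half} and~\ref{prop:both},
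\[
1-F^{(\sigma)}(s)=2(1+\sigma^2)Q(s)+\O\big(N(s)+s^Ce^{-\frac23\lambda s-\lambda^3/48}\big).
\]
The error is negligible compared with $\int_{\kappa s}^\infty\Ai\sim e^{-\frac23\lambda s}/(2\sqrt{\pi\lambda s})$. Let $z_0=2\sqrt s$ and $w=\sigma^2z_0^{3/2}/\sqrt2$. Then $V(z_0)=\sqrt{\pi/z_0}\,e^{w^2/2}\Phi(-w)$, and so
\[
\frac{2V(z_0)\Ai(s)^2}{\int_{\kappa s}^\infty\Ai}\sim\frac{e^{w^2/2}\Phi(-w)}{(1+3\sigma^4)^{1/4}}\exp\Big(-\frac{z_0^3}6\Big(1-\frac1{\sqrt{1+3\sigma^4}}\Big)\Big).
\]
If $w$ is bounded, then $\sigma\to0$, this ratio is $\Phi(-w)+o(1)$, and $w=\sigma^2\lambda^{3/2}/\sqrt2+o(1)$. If $w\to\infty$, the ratio tends to $0$ and $\sigma^2\lambda^{3/2}\to\infty$. In both cases Lemma~\ref{lem:Q} yields
\[
1-F^{(\sigma)}(s)\sim(1+\sigma^2)\,\Phi\Big(\frac{\sigma^2\lambda^{3/2}}{\sqrt2}\Big)\frac{e^{-\frac23\lambda s}}{2\sqrt{\pi\lambda s}}.
\]
Since $\P(\chi>x)\sim N(x)$, formula \eqref{AiLaplace} gives $\E e^{\lambda\chi}\sim e^{\lambda^3/12}/(2\sqrt\pi\lambda^{3/2})$ as $\lambda\to\infty$. This proves \eqref{uniform}.

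\emph{The case $\sigma>\lambda^{10}$.} Now $\sigma\to\infty$, $\sigma^4\lambda^3\to\infty$ and $s/\sigma^{4/3}\to\infty$. Let $\bar G(x)=\P(M_{\R_+}\ge x)$ and $\Lambda(x)=4x^{3/2}/(3\sqrt3\sigma^2)$. Corollary~2.1 of~\cite{GT11} and Brownian scaling give
\begin{equation}\label{GT}
\P(M_\R>x)\sim2\bar G(x)\sim\frac2{\sqrt3}e^{-\Lambda(x)}\qquad\text{as }x/\sigma^{4/3}\to\infty.
\end{equation}
We have $\Lambda(s)=\frac23\lambda s+\lambda^3/12+o(1)$ and $\lambda':=\Lambda'(s)=\lambda(1+\O(\sigma^{-4}))$. As $\lambda\le\sigma^{1/10}$, the Tracy--Widom tails show that the event $|\chi|>\sqrt\sigma$ contributes $o(1)$ to $\E e^{\lambda\chi}$ and to $\E e^{\lambda'\chi}$. Both expectations are at least $\P(\chi>0)$, so they are asymptotically equal. Thus \eqref{uniform} is equivalent to
\begin{equation}\label{largesigma}
1-F^{(\sigma)}(s)\sim2\bar G(s)\,\E e^{\lambda'\chi}.
\end{equation}

As in~\cite{FV21}, $1-F^{(\sigma)}(s)\ge\P(M_\R+\chi>s)$ with $\chi$ independent of $h$. Since $\sigma\Lambda''(s)\to0$, \eqref{GT} gives $\P(M_\R>s-y)\sim2\bar G(s)e^{\lambda'y}$ uniformly in $|y|\le\sqrt\sigma$. This proves the lower bound in \eqref{largesigma}.

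For the upper bound, let $\delta=1/\sigma$ if $\lambda\ge\sigma^{-1/4}$ and $\delta=\sigma$ otherwise. In both cases
\begin{equation}\label{choice}
\frac{\sigma^2}{s\delta}\le\frac C{\sigma^2\lambda^2\delta}\to0,\qquad\E e^{\lambda'\chi_\delta}\le(1+o(1))\,\E e^{\lambda'\chi}.
\end{equation}
To see the second statement when $\delta=1/\sigma$, note that $\P(\chi_\delta-\A_2(0)>\sigma^{-1/5})\le Ce^{-c\sigma^{3/5}}$ by \eqref{modulus}, while $\lambda'\sigma^{-1/5}\to0$ and $\E e^{2\lambda'\chi_\delta}\le Ce^{C\sigma^{3/10}}$ by \eqref{chidelta}. The Cauchy--Schwarz inequality then gives the claim. When $\delta=\sigma$, Jensen's inequality and \eqref{chidelta} on unit intervals give $\E e^{\lambda'\chi_\delta}\le(\E e^{\chi_\delta})^{\lambda'}\le(C\sigma)^{\lambda'}\to1$.

Take a grid of mesh $\delta$ with an independent uniform shift. Let $n(x)$ be the expected number of its cells which meet the set $\{t\ge0:h(t)-t^2\ge x\}$. If $\tau$ and $\tau'$ are the first and the last point of this set, then
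\[
n(x)\le\bar G(x)+\delta^{-1}\E(\tau'-\tau;\,\tau<\infty).
\]
Given $\tau$, the difference $\tau'-\tau$ is distributed as the last zero of $\sqrt2\sigma B(t)-2\tau t-t^2$. Dropping one of the two drift terms and scaling, we see that its mean is at most $C\min\{\sigma^2/\tau^2,\sigma^{2/3}\}$. Also $\P(\tau\le\sqrt x/4)\le e^{-x^{3/2}/\sigma^2}$ by the Gaussian bound for the maximum of $h$. Since $4/(3\sqrt3)<1$, \eqref{GT} gives for $x\ge s/2$
\[
n(x)\le\bar G(x)\Big(1+\frac{C\sigma^2}{x\delta}\Big)\le(1+o(1))\,\bar G(s)\,e^{\lambda'(s-x)},
\]
where the last step uses \eqref{choice} and the convexity of $\Lambda$.

Consider the events that $\sup_{[0,s+\delta]}\A_2>s/2$ or $\sup_{[-\delta,0]}\A_2>s/2$, that $\A_2(t)>t^2/2$ for some $t\ge s$, and that $h(t)>t^2/2$ for some $t\ge s$. Their probabilities are $\O(e^{-cs^{3/2}})=o(\bar G(s))$, by \eqref{chidelta} on unit intervals and, for the last one, because it is at most $e^{-s^3/(16\sigma^2)}$. Outside these events, $Z_+>s$ requires a cell on which the supremum of $\A_2$ is at most $s/2$, and on which this supremum and that of $h(t)-t^2$, $t\geq0$, add up to more than $s$. On each cell the supremum of $\A_2$ has the law of $\chi_\delta$, independently of $h$ and of the shift. A union bound and \eqref{choice} give
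\[
\P(Z_+>s)\le\E\big(n(s-\chi_\delta);\,\chi_\delta\le s/2\big)+o(\bar G(s))\le(1+o(1))\,\bar G(s)\,\E e^{\lambda'\chi}.
\]
As $1-F^{(\sigma)}(s)\le2\P(Z_+>s)$, this proves \eqref{largesigma}.
\end{proof}

\end{document}
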